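\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\head}[1]{\medskip\noindent{\bf #1 }\nopagebreak}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[M\"obius disjointness via weak limits]{M\"obius disjointness for
3-IETs via weak limits of powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chaika and Eskin that exchanges of
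three intervals satisfying a diophantine condition are M\"obius disjoint. It
uses three of their ten assumptions, and shows that all distinct positive
powers of such a map are spectrally disjoint.
\end{abstract}
\maketitle

\section{Introduction}

The M\"obius function $\mu$ is the multiplicative function on $\N$ with
$\mu(p)=-1$ and $\mu(p^e)=0$ for $p$ prime and $e\ge2$. Sarnak predicted that
it correlates with no deterministic sequence:

\begin{conj}[M\"obius disjointness]
If $T$ is a homeomorphism of a compact metric space with zero topological
entropy, then for every point $x$ and every continuous function $f$,
\begin{equation}\label{eq:mobius}
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\mu(n)f(T^nx)=0.
\end{equation}
\end{conj}

\begin{definition}[3-IET]
Cut a half-open interval into three half-open pieces of lengths
$\ell_1,\ell_2,\ell_3$. The \emph{3-IET} with these lengths is the map that
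translates the pieces so as to reverse their order.
\end{definition}

Chaika and Eskin \cite{CE} proved \eqref{eq:mobius} for 3-IETs under an explicit
diophantine condition. This note gives a simpler proof of their theorem.

\head{The rotation $R$ and the interval $J$.}
We work in the setting of \cite{CE}. Rescale so that $\ell_1+2\ell_2+\ell_3=1$,
and put $\alpha=\ell_2+\ell_3$ and $z=1-\ell_2$. Then the 3-IET $T$ is the first
return map to $J=[0,z)$ of the rotation $Rx=x+\alpha$ of $\R/\Z$. We take
$\alpha$ irrational, as the assumptions of \cite{CE} presuppose. Its partial
quotients are denoted $a_k$ and the denominators of its convergents $q_k$. We
write $\lambda$ for Lebesgue measure and $\|\cdot\|$ for distance to $\Z$.

\head{The diophantine condition.}
The hypothesis of \cite{CE} provides constants $C_1,\dots,C_4>1$ and, for each
$\ell\in\N$ and each small enough $\theta>0$, infinitely many indices $k$, each
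with an integer $L$, satisfying ten conditions (A0)--(A9). The only ones that
appear in this note are:
\begin{enumerate}
\item[(A0)] $q_{k-1}<\theta L<q_k$.
\item[(A1)] $a_k<C_1$.
\item[(A2)] $a_{k+1}<C_2$.
\item[(A4)] $\|j\alpha-z\|\ge\|q_k\alpha\|$ for all integers $|j|<q_k/C_4$.
\item[(A7)] $L>q_{k+\ell}$.
\end{enumerate}
In \cite{CE}, (A4) is phrased on a marked torus: a vertical trajectory leaving
either marked point needs length $q_k/C_4$ to come within $\|q_k\alpha\|$ of the
other. We have written it in the form in which it is used in \cite[\S4.2]{CE}.

We replace (A0)--(A9) by a single condition.
\begin{enumerate}
\item[(D)] For every $K\in\N$ there is $c\in(0,1)$ such that infinitely many
denominators $q=q_k$ satisfy
\[
\|j\alpha\|\ge c/q\ \text{ for }0<j\le Kq,\qquad
\|j\alpha-z\|\ge c/q\ \text{ for }|j|<cq.
\]
\end{enumerate}
It follows in a few lines from (A0), (A4) and (A7); see Lemma~\ref{lem:AD}. So
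the following contains the main theorem of \cite{CE}, Theorem~1.4 there.

\begin{theorem}\label{thm:mobius}
Let $T$ satisfy {\rm(D)}, as it does under {\rm(A0)--(A9)}. Then
\eqref{eq:mobius} holds for every $x\in J$ and every Riemann integrable function
$f$ on $J$, in particular for every bounded continuous one.
\end{theorem}

\head{Renormalization.}
Let $\cM_{1,2}$ be the space of flat tori of area one with two distinct marked
points, and let $g_t=\operatorname{diag}(e^t,e^{-t})$. To $T$ corresponds the
torus $X=\R^2/\{(i-j\alpha,j):i,j\in\Z\}$, marked at $(0,0)$ and $(z,0)$.
Condition (D) can also be checked directly in the two situations treated in
\cite[Proposition~1.5 and Corollary~1.6]{CE}.

\begin{prop}\label{prop:typical}
{\rm(a)} If the measures $\frac1\tau\int_0^\tau\delta_{g_tX}\,dt$ have a nonzero
weak-$*$ limit point as $\tau\to\infty$, then {\rm(D)} holds.

{\rm(b)} Almost every 3-IET satisfies {\rm(D)}.
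\end{prop}

\head{Disjointness.}
Let $H$ be the space of functions in $L^2(J)$ with integral zero, and let
$Uf=f\circ T$ on $H$. We call $U^n$ and $U^m$ \emph{spectrally disjoint} if $V=0$
is the only bounded operator with $VU^n=U^mV$. Taking adjoints shows that this is
symmetric in $n$ and $m$. It is equivalent to mutual singularity of the maximal
spectral types, and it implies that $T^n$ and $T^m$ are disjoint in the sense of
Furstenberg. Theorem~\ref{thm:mobius} will be deduced from:

\begin{theorem}\label{thm:powers}
If $T$ satisfies {\rm(D)}, then $T$ is weakly mixing, and $U^n$ and $U^m$ are
spectrally disjoint for all $n>m\ge1$.
\end{theorem}

This strengthens \cite[Theorem~1.7]{CE}, which gives Furstenberg disjointness
and allows, for each $n$, a lacunary set of exceptional $m$.

The idea is as follows. Along $r=\lfloor q_kz\rfloor$, the operator $U^{-nr}$
converges weakly to a Laurent polynomial in $U$. Its coefficients give the
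limiting law of the centered number of visits to $J$ in $nq_k$ steps of $R$. If
$U^n$ and $U^m$ were not spectrally disjoint, $m$ times every atom of this law
would be divisible by $n$. But a comparison of two Rokhlin towers shows that two
of the atoms are consecutive integers.

\head{Related work:}
The proof in \cite{CE} studies joinings by Ratner's shearing method. We use
instead the method of weak limits, which El Abdalaoui, Lema\'nczyk and de la Rue
\cite{ELR} and Ryzhikov \cite{Ry} applied to powers of rank one maps.
Proposition~\ref{prop:criterion}, and the idea of looking for consecutive atoms,
come from \cite[\S2]{ELR}; we give an algebraic proof of the case we need.
Lemma~\ref{lem:limit} is a version of \cite[Theorem~1]{ELR}, which rests on work
of Fr\k{a}czek and Lema\'nczyk \cite{FL}. Berk and Kanigowski \cite{BK} used the
method for rescalings of typical special flows, and Berk \cite{Berk} used it to
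show that all 3-IETs are spectrally disjoint from mixing systems.

What is added here is Lemma~\ref{lem:towers}, which makes the method apply to all
powers under the assumptions of \cite{CE}. The two short intervals in its proof
also figure in \cite[\S4.2]{CE}. As in \cite{CE}, the last step is the criterion
of K\'atai \cite{Ka} and Bourgain, Sarnak and Ziegler \cite{BSZ}.

Other families of interval exchanges are treated in \cite{Bou} and \cite{FM}, and
almost every interval exchange in \cite{KLR}. A recent manuscript \cite{OAI}
announces the two-point Chowla conjecture for ordinary averages. That much deeper
statement would give \eqref{eq:mobius} without any diophantine condition
(Remark~\ref{rem:chowla}). We do not use it: apart from classical facts about
rotations, the only theorem we quote in proving Theorem~\ref{thm:mobius} is the
prime number theorem.

\head{A further question.}
\begin{question}
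Is there an equally elementary proof of \eqref{eq:mobius} for all 3-IETs?
Condition (D) fails, for example, when $a_k\to\infty$.
\end{question}

\head{Outline:}
Section~\ref{sec:criterion} contains the criterion and Section~\ref{sec:rotations}
the tower lemma. Section~\ref{sec:apply} combines them to prove
Theorem~\ref{thm:powers}, and Appendix~\ref{app:A} gives the standard passage to
Theorem~\ref{thm:mobius}. The rest is not needed for these theorems.
Section~\ref{sec:renorm} proves Proposition~\ref{prop:typical}, and
Appendix~\ref{app:B} shows that (A1), (A2) and (A4) alone also imply
\eqref{eq:mobius}.

\section{A criterion for spectral disjointness}\label{sec:criterion}

In this section $U$ is any unitary operator on a complex Hilbert space.
Throughout the paper, operators converge in the weak operator topology.

\begin{prop}\label{prop:criterion}
Suppose $U$ has no eigenvalues. Let $n,m\in\N$, and suppose that for some
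integers $r_i$ and Laurent polynomials $P(u)=\sum_j\gamma_ju^j$ and $Q(u)$,
\[
U^{nr_i}\to P(U)\qquad\text{and}\qquad U^{mr_i}\to Q(U).
\]
If $\gamma_j\ne0$ for some $j$ with $n\nmid mj$, then $U^n$ and $U^m$ are
spectrally disjoint.
\end{prop}

\begin{proof}
Let $VU^n=U^mV$. Then $VU^{nr_i}=U^{mr_i}V$, and in the limit $VP(U)=Q(U)V$.

The product $\prod_{\zeta^n=1}(y-P(\zeta u))$ does not change when $u$ is
multiplied by an $n$-th root of unity. So it equals $\Phi(u^n,y)$ for some
$\Phi\in\mathbb C[s^{\pm1},y]$. Since $\Phi(u^n,P(u))=0$,
\[
0=V\,\Phi(U^n,P(U))=\Phi(U^m,Q(U))\,V=D(U)V,
\]
where $D(v)=\Phi(v^m,Q(v))$. Now
\[
D(w^n)=\prod_{\zeta^n=1}\bigl(Q(w^n)-P(\zeta w^m)\bigr),
\]
and in each factor the coefficient of $w^{mj}$ is $-\gamma_j\zeta^j\ne0$. Hence
$D$ is a nonzero Laurent polynomial. So $D(U)$ is a nonzero multiple of a power of
$U$ times a product of operators $U-u_0$ with $u_0\in\mathbb C$. All of these are
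injective, and therefore $V=0$.
\end{proof}

The absence of eigenvalues can be read off from the same limit.

\begin{lemma}\label{lem:wm}
Suppose $U$ fixes no nonzero vector and $U^{r_i}\to\sum_j\gamma_jU^j$, a finite
convex combination with $\gamma_j\gamma_{j+1}>0$ for some $j$. Then $U$ has no
eigenvalues.
\end{lemma}

\begin{proof}
An eigenvalue $u$ satisfies $|u|=1$ and $u^{r_i}\to\sum_j\gamma_ju^j$, so this
convex combination has modulus one. By strict convexity of the disc,
$u^j=u^{j+1}$. Thus $u=1$, which is excluded.
\end{proof}

\section{Visits of the rotation to $J$}\label{sec:rotations}

We use the following properties of continued fractions \cite{Kh}, valid for
$k\ge1$: $q_{k+1}=a_{k+1}q_k+q_{k-1}$, so that $q_{k+2}\ge2q_k$, and
\begin{equation}\label{eq:cf}
\frac1{2q_{k+1}}<\|q_k\alpha\|<\frac1{q_{k+1}},\qquad
\|j\alpha\|\ge\|q_k\alpha\|\ \text{ for }0<j<q_{k+1}.
\end{equation}
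Let $\psi_L(x)=\sum_{j=0}^{L-1}\chi_J(R^jx)$. By the definition of the first
return map,
\begin{equation}\label{eq:time}
T^{\psi_L(x)}x=R^Lx\qquad\text{whenever }x\in J\text{ and }R^Lx\in J.
\end{equation}
The Denjoy--Koksma inequality \cite[Chapter~VI]{He}, applied to $\chi_J$, says
that
\begin{equation}\label{eq:DK}
|\psi_{q_k}(x)-q_kz|\le2\qquad\text{for all }x.
\end{equation}
The next lemma is the only place where the position of $z$ matters.

\begin{lemma}\label{lem:towers}
Let $1\le h\le L$ be integers and let $\delta>0$. Suppose that
\begin{enumerate}
\item[{\rm(i)}] $\|j\alpha\|\ge\delta$ for $0<j<L+h$, and
\item[{\rm(ii)}] $\|j\alpha-z\|\ge\delta$ for $|j|<h$.
\end{enumerate}
Then $|\psi_L(x+\delta)-\psi_L(x)|=1$ on a set of measure at least $h\delta$.
Consequently
\begin{equation}\label{eq:adjacent}
\sum_{j\in\Z}\min\{\lambda(\psi_L=j),\,\lambda(\psi_L=j+1)\}\ge h\delta/2.
\end{equation}
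\end{lemma}

\begin{proof}
Let $I=[-\delta,0)$, so that $\chi_J(x+\delta)-\chi_J(x)=\chi_I(x)-\chi_{I+z}(x)$.
Consider the towers
\[
A=\bigcup_{0\le j<L}R^{-j}I,\qquad B=\bigcup_{0\le j<L}R^{-j}(I+z).
\]
By (i), each has disjoint levels, and so
\[
\psi_L(x+\delta)-\psi_L(x)=\chi_A(x)-\chi_B(x).
\]
We must show that $\lambda(A\triangle B)\ge h\delta$.

Let $x$ be such that $R^ix\in I$ for some $0\le i<h$. These points form a subset
of $A$ of measure $h\delta$. We have $R^hx\notin A$, since otherwise $R^ix$ would
return to $I$ in fewer than $L+h$ steps, contrary to (i). Suppose that $x\in B$,
say $R^jx\in I+z$ with $0\le j<L$. Then $\|(j-i)\alpha-z\|<\delta$, so (ii) forces
$j\ge h$, and hence $R^hx\in B$. Thus either $x\in A\setminus B$ or
$R^hx\in B\setminus A$. This gives
$\lambda(A\setminus B)+\lambda(B\setminus A)\ge h\delta$.

Finally, the set where $\{\psi_L(x),\psi_L(x+\delta)\}=\{j,j+1\}$ has measure at
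most twice the $j$-th term of \eqref{eq:adjacent}.
\end{proof}

\section{Applying the criterion to $T$}\label{sec:apply}

We first check the hypothesis, then compute the weak limits.

\begin{lemma}\label{lem:AD}
Conditions {\rm(A0)}, {\rm(A4)} and {\rm(A7)} imply {\rm(D)}.
\end{lemma}

\begin{proof}
Given $K$, take $\ell=2K$, so that $q_{k+\ell}>Kq_k$ for all $k$. Fix an
admissible $\theta$. For the corresponding indices $k$, (A7) and (A0) give
$q_{k+\ell}<L<q_k/\theta$. By \eqref{eq:cf},
\[
\|j\alpha\|\ge\|q_{k+\ell-1}\alpha\|>\frac1{2q_{k+\ell}}>\frac{\theta}{2q_k}
\qquad\text{for }0<j\le Kq_k.
\]
In particular $\|q_k\alpha\|>\theta/(2q_k)$. Together with (A4), this gives (D)
with $c=\min\{\theta/2,1/C_4\}$.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $L_i\in\N$ and $r_i\in\Z$. Suppose that $\|L_i\alpha\|\to0$, that the
functions $\psi_{L_i}-r_i$ are uniformly bounded, and that for each $j\in\Z$ the
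measure of $E_{i,j}=\{\psi_{L_i}-r_i=j\}$ tends to a limit $\gamma_j$. Then
$U^{-r_i}\to\sum_j\gamma_jU^j$.
\end{lemma}

\begin{proof}
The set $Z_i=J\triangle R^{-L_i}J$ has measure tending to zero, and
$\psi_{L_i}\circ R-\psi_{L_i}=\chi_J\circ R^{L_i}-\chi_J$ vanishes outside it. So,
for fixed $j$, every weak limit point of $\chi_{E_{i,j}}$ in $L^2(\R/\Z)$ is
$R$-invariant, hence constant. That is, $\chi_{E_{i,j}}\to\gamma_j$ weakly.

Extend functions on $J$ by zero, and let $f\in H$ be bounded. By \eqref{eq:time},
\[
(U^{-r_i}f)\circ R^{L_i}=\sum_j\chi_{E_{i,j}}\,U^jf\qquad\text{outside }Z_i.
\]
The right side, and therefore the left side, converges weakly to
$\sum_j\gamma_jU^jf$. For $f'\in H$ we have $f'\circ R^{L_i}\to f'$ in norm, so
\[
\langle U^{-r_i}f,f'\rangle
=\langle(U^{-r_i}f)\circ R^{L_i},f'\circ R^{L_i}\rangle
\to\sum_j\gamma_j\langle U^jf,f'\rangle.
\]
Bounded functions are dense in $H$, so the lemma follows.
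\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
Fix $n>m\ge1$. Let $c$ and the sequence of denominators $q$ be given by (D) with
$K=n+1$. For $d\in\N$ put
\begin{equation}\label{eq:xi}
r=\lfloor qz\rfloor,\qquad
\xi_d=\psi_{dq}-dr=\sum_{j=0}^{d-1}(\psi_q-r)\circ R^{jq}.
\end{equation}
By \eqref{eq:DK}, $|\xi_d|\le3d$. Pass to a subsequence along which the laws of
$\xi_n$ and $\xi_m$ converge. By Lemma~\ref{lem:limit},
\[
U^{-nr}\to P(U)\qquad\text{and}\qquad U^{-mr}\to Q(U)
\]
for Laurent polynomials $P=\sum_j\gamma_ju^j$ and $Q$, where
$\gamma_j=\lim\lambda(\xi_n=j)$.

Apply Lemma~\ref{lem:towers} with $L=nq$, $h=\lceil cq\rceil\le q$ and
$\delta=c/q$. Its hypotheses follow from the two inequalities in (D). In the
limit, \eqref{eq:adjacent} becomes
$\sum_j\min\{\gamma_j,\gamma_{j+1}\}\ge c^2/2$. Hence $\gamma_j\gamma_{j+1}>0$ for
some $j$.

The map $T$ is ergodic, being induced from $R$. So by Lemma~\ref{lem:wm}, $U$ has
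no eigenvalues on $H$, which means that $T$ is weakly mixing. Since $0<m<n$, the
number $n$ cannot divide both $mj$ and $m(j+1)$.
Proposition~\ref{prop:criterion} completes the proof.
\end{proof}

\section{Renormalization and typical parameters}\label{sec:renorm}

\begin{proof}[Proof of Proposition~\ref{prop:typical}]
(a) A nonzero limit point $\nu$ is a finite $g_t$-invariant measure. A torus with
a closed vertical geodesic leaves every compact set under $g_t$. By Poincar\'e
recurrence, some $Y$ in the support of $\nu$ therefore has no such geodesic.
Choose $t_i\to\infty$ with $g_{t_i}X\to Y$.

For each $M\ge1$ there is $\epsilon_M\in(0,1)$ such that the box
$[-\epsilon_M,\epsilon_M]\times[-M,M]$ contains no nonzero vector of the lattice
of $Y$, and $[-\epsilon_M,\epsilon_M]^2$ contains no vector joining its marked
points. These are open conditions. So for $N=e^{t_i}$ with $i$ large,
\[
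\|j\alpha\|>\frac{\epsilon_M}N\ \text{ for }0<j\le MN,\qquad
\|j\alpha-z\|>\frac{\epsilon_M}N\ \text{ for }|j|\le\epsilon_MN.
\]
Let $q_k$ be the first denominator exceeding $N$. Taking $M=1$ and $j=q_{k-1}$
and using \eqref{eq:cf}, we get $N<q_k<N/\epsilon_1$. Given $K$, take
$M=K/\epsilon_1$. Then (D) holds with $c=\epsilon_1\epsilon_M$.

(b) The continued fraction of almost every $\alpha$ contains arbitrarily long
blocks of ones. Fix such an $\alpha$ and $K\in\N$. Infinitely many $k$ satisfy
$q_{k+2K}\le4^Kq_k$. As in Lemma~\ref{lem:AD}, the first inequality in (D) holds
for these $k$ whenever $c\le4^{-K}/2$. The second fails on a set of $z$ of measure
at most $(2cq_k+1)\,2c/q_k$. By Fatou's lemma, the $z$ for which it fails for all
but finitely many of these $k$ have measure at most $4c^2$. Let $c\to0$, and take
the union of the resulting null sets over $K$.
\end{proof}

\appendix
\section{From disjoint powers to Sarnak's conjecture}\label{app:A}

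The first lemma is the criterion of \cite{Ka,BSZ}. We include the usual proof; see
also \cite[Appendix~A]{CE}, which follows a note of Harper.

\begin{lemma}\label{lem:katai}
Let $F:\N\to\mathbb C$ be bounded. Suppose that
$\sum_{n\le N}F(pn)\overline{F(p'n)}=o(N)$ for all sufficiently large primes
$p\ne p'$. Then $\sum_{n\le N}\mu(n)F(n)=o(N)$.
\end{lemma}

\begin{proof}
Assume $|F|\le1$. Let $p$ and $p'$ range over a finite set of sufficiently large
primes. Put $s=\sum_p1/p$, and let $\omega(n)$ count the $p$ dividing $n$. By the
Chinese remainder theorem, $\sum_{n\le N}(\omega(n)-s)^2\le(s+o(1))N$. Also
$\mu(pn)=-\mu(n)$ unless $p\mid n$, and $\sum_pp^{-2}<1$. By Cauchy--Schwarz,
\begin{align*}
s\Bigl|\sum_{n\le N}\mu(n)F(n)\Bigr|
&\le\Bigl|\sum_{n\le N}\omega(n)\mu(n)F(n)\Bigr|+(\sqrt s+o(1))N\\
&\le\sum_{n\le N}\Bigl|\sum_{p\le N/n}F(pn)\Bigr|+(1+\sqrt s+o(1))N.
\end{align*}
The square of the last sum over $n$ is at most
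\[
N\sum_{p,p'}\ \sum_{n\le N/\max(p,p')}F(pn)\overline{F(p'n)}\le(s+o(1))N^2.
\]
So $\limsup\frac1N|\sum_{n\le N}\mu(n)F(n)|\le(1+2\sqrt s)/s$, and $s$ can be made
arbitrarily large.
\end{proof}

Theorem~\ref{thm:mobius} follows from Theorem~\ref{thm:powers},
Lemma~\ref{lem:AD} and the next statement.

\begin{prop}\label{prop:transfer}
Suppose $U^p$ and $U^{p'}$ are spectrally disjoint for all sufficiently large
primes $p\ne p'$. Then \eqref{eq:mobius} holds for all $x\in J$ and all Riemann
integrable $f$.
\end{prop}

\begin{proof}
For constant $f$, \eqref{eq:mobius} is the prime number theorem. So we may assume
that $f$ belongs to the space $H_0$ of Riemann integrable functions with integral
zero. This space is dense in $H$ and invariant under $U$.

Fix $x$, large primes $p\ne p'$, and a nonprincipal ultrafilter $\mathcal U$ on
$\N$. For $f_1,f_2\in H_0$ define
\[
\beta(f_1,f_2)=\lim_{N\to\mathcal U}\frac1N\sum_{n\le N}
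f_1(T^{pn}x)\overline{f_2(T^{p'n}x)}.
\]
The $T$-orbit of $x$ is the part of its $R$-orbit lying in $J$, so it is
equidistributed in $J$ by Weyl's theorem. Hence
\[
\frac1N\sum_{n\le N}|f_1(T^{pn}x)|^2\le\frac1N\sum_{n\le pN}|f_1(T^nx)|^2
\longrightarrow\frac pz\,\|f_1\|_2^2,
\]
and likewise for $f_2$. By Cauchy--Schwarz, $\beta$ is bounded with respect to the
$L^2$ norm. Thus $\beta(f_1,f_2)=\langle Vf_1,f_2\rangle$ for a bounded operator
$V$ on $H$. Replacing $n$ by $n+1$ shows that
$\beta(U^pf_1,U^{p'}f_2)=\beta(f_1,f_2)$, that is, $VU^p=U^{p'}V$. So $V=0$ and
$\beta(f,f)=0$. As $\mathcal U$ was arbitrary, $F(n)=f(T^nx)$ satisfies the
hypothesis of Lemma~\ref{lem:katai}.
\end{proof}

\begin{remark}\label{rem:chowla}
Grant the two-point Chowla conjecture, $\sum_{n\le N}\mu(n)\mu(n+j)=o(N)$ for all
$j\ge1$, and drop (D). As above,
$\phi(f)=\lim_{\mathcal U}\frac1N\sum_{n\le N}\mu(n)f(T^nx)$ extends from $H_0$ to
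a bounded functional on $H$. For $f\in H_0$, Bessel's inequality shows that the
sequence $\phi(U^jf)$, $j\in\Z$, is square summable. Lemma~\ref{lem:limit}, applied
along a subsequence of the $q_k$, then gives
$\sum_l\gamma_l\,\phi(U^{j+l}f)=\lim_i\phi(U^{j-r_i}f)=0$ for all $j$. Taking
Fourier transforms, we get $\phi(f)=0$.
\end{remark}

\section{Two bounded partial quotients suffice}\label{app:B}

Lemma~\ref{lem:AD} uses (A7) for arbitrarily large $\ell$. If only M\"obius
disjointness is wanted, (A0) and (A7) can be traded for (A1) and (A2).

\begin{theorem}
Suppose {\rm(A1)}, {\rm(A2)} and {\rm(A4)} hold for infinitely many $k$. Then
$U^n$ and $U^m$ are spectrally disjoint for all coprime $n,m\ge5$. In particular,
the conclusion of Theorem~\ref{thm:mobius} holds.
\end{theorem}

\begin{proof}
For these $k$ put $q=q_k$ and $S=R^q$, and define $\xi_d$ by \eqref{eq:xi}. Pass to
a subsequence along which the laws of $\xi_1$, $\xi_n$ and $\xi_m$ converge. Take
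\[
L=q,\qquad\delta=\|q\alpha\|,\qquad h=\min\{q_{k-1},\lceil q/C_4\rceil\}.
\]
Since $L+h\le q_{k+1}$, Lemma~\ref{lem:towers} applies, by \eqref{eq:cf} and (A4).
By (A1) and (A2), $h\delta$ is bounded away from zero. So the limiting law of
$\xi_1$ has two consecutive atoms, and $U$ has no eigenvalues by
Lemmas~\ref{lem:limit} and~\ref{lem:wm}. Moreover, as $S$ is the rotation by
$\pm\delta$,
\begin{equation}\label{eq:moves}
\liminf\lambda(\xi_1\circ S\ne\xi_1)>0.
\end{equation}

Suppose $U^n$ and $U^m$ are not spectrally disjoint. By Lemma~\ref{lem:limit},
Proposition~\ref{prop:criterion} and coprimality, the limiting law of $\xi_n$ is
carried by $n\Z$. So, outside a set of measure $o(1)$, $n$ divides
\[
\xi_n\circ S-\xi_n=\xi_1\circ S^n-\xi_1.
\]
By \eqref{eq:DK} the right side has modulus at most $4<n$. Hence
$\xi_1\circ S^n=\xi_1$ outside a set of measure $o(1)$. By symmetry the same holds
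for $S^m$. It then holds for $S$, because $1\in n\Z+m\Z$, and this contradicts
\eqref{eq:moves}. The last assertion follows from Proposition~\ref{prop:transfer}.
\end{proof}

\end{document}
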